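\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Tt}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Integration of Coupling Dirac Structures without Completeness}
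\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brahic and Fernandes characterized the integrable coupling Dirac structures among those whose connection is complete. We give a criterion valid for all couplings, based on a transgression map defined on relative homotopy groups of the leaves. Their criterion, which uses only $\pi_2$ of the base, is shown to hold for germs around any compact leaf with finite fundamental group, and to fail for a suitable germ around any given presymplectic manifold with non-zero first cohomology. For Yang-Mills-Higgs phase spaces with compact fiber, we prove that integrability forces the transgression to vanish, and we express this condition in terms of fixed points of circle subgroups.
\end{abstract}

\maketitle

\section{Introduction}

A Dirac structure $L$ is a Lie algebroid, and when this algebroid is integrable its Weinstein groupoid $\G(L)$ is a presymplectic groupoid \cite{BCWZ}. Integrability is governed by the monodromy groups of Crainic and Fernandes \cite{CF,CF2}. For a Dirac structure assembled from simpler pieces, one would like to separate the obstructions carried by the pieces from those created by assembling them.

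A \textbf{coupling Dirac structure} on a fibration $p:E\to B$ is assembled from a Poisson structure on each fiber $E_b$, a connection and a horizontal 2-form \cite{Vor,Vai,BF}. Let $\Sigma(E_b)$ be the Weinstein groupoid of the fiber. Brahic and Fernandes \cite[Theorem 1.3]{BF} proved that, \emph{if the connection is complete}, then $L$ is integrable exactly when the fiber is integrable and a transgression map $\pi_2(B,b)\times E_b\to\Sigma(E_b)$ has embedded image.

Completeness is already needed to define their transgression, and it is also assumed in the exact sequences of \cite{Br,BZ}. It is a serious restriction. It forces the Lie algebroid to be locally trivial over $B$ \cite{BZ,Fr}, and it usually fails for tubular neighborhoods of leaves, which are the main source of couplings. Without it, a theorem of Frejlich and M\u{a}rcu\c{t} \cite{FM} settles the integrability of a small neighborhood of one fiber in the Poisson case. Our first result removes the hypothesis altogether. For a presymplectic leaf $S$ we write $S_b=S\cap E_b$.

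\begin{thm}\label{thm:1}
Let $L$ be any coupling Dirac structure on a surjective submersion $p:E\to B$. For every leaf $S$ and every $x\in S_b$ there is a natural homomorphism
\[ \partial:\pi_2(S,S_b,x)\longrightarrow \Sigma(E_b)_x, \]
whose image $\M_x$ is the kernel of $\Sigma(E_b)_x\to\G(L)_x$. The Dirac structure $L$ is integrable if and only if, for every $b\in B$:
\begin{enumerate}[(i)]
\item the Poisson manifold $E_b$ is integrable;
\item the groupoid $\bigcup_{x\in E_b}\M_x$ is embedded in $\Sigma(E_b)$.
\end{enumerate}
It suffices to check (i) and (ii) on a set of fibers which meets all the leaves.
\end{thm}

For a complete connection one has $\pi_2(S,S_b,x)=\pi_2(B,b)$, and we recover the theorem of Brahic and Fernandes.

One may ask whether the relative groups are really needed. The test case is a tubular neighborhood $E\to B$ of a leaf $B$, whose fiber $F=E_b$ carries the transverse Poisson structure. Here parallel transport over a sphere $\gamma$ in $B$ makes sense near the zero section. The formula of \cite{BF} therefore still defines elements $\sigma_\gamma(x)\in\Sigma(F)_x$, for $x$ in a neighborhood of $b$ which depends on $\gamma$. When $\pi_1(B)$ is finite these germs decide the question.

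\begin{thm}\label{thm:2}
Let $B$ be an embedded leaf of a Dirac manifold, with $\pi_1(B)$ finite. Assume that $\pi_2(B,b)$ is generated by finitely many spheres $\gamma_1,\dots,\gamma_r$, as is automatic if $B$ is compact. Then $B$ has an integrable neighborhood if and only if $F$ can be shrunk around $b$ so that:
\begin{enumerate}[(i)]
\item the Poisson manifold $F$ is integrable;
\item some neighborhood of $\one_b$ in $\Sigma(F)$ meets each of the groups $\Lambda_x:=\langle\sigma_{\gamma_1}(x),\dots,\sigma_{\gamma_r}(x)\rangle$ at most in its unit.
\end{enumerate}
\end{thm}

Nothing is assumed here about the transverse structure. By comparison, the normal form theorem of Crainic and M\u{a}rcu\c{t} \cite{CM}, which also produces integrable neighborhoods of leaves, requires a compact Poisson homotopy bundle. The assumption on $\pi_1(B)$, on the other hand, cannot be dropped.

\begin{thm}\label{thm:3}
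Let $B$ be a connected manifold with $H^1(B;\Zz)\neq0$, and let $\omega_B$ be a closed 2-form on $B$. There is a coupling Dirac structure on $B\times F$, with $F$ a ball in $\Rr^5$, having $(B\times\{0\},\omega_B)$ as a leaf, such that:
\begin{enumerate}[(i)]
\item all the Poisson fibers are integrable;
\item all the elements $\sigma_\gamma(x)$ are units;
\item no neighborhood of $B\times\{0\}$ is integrable.
\end{enumerate}
It is a Poisson structure if $\omega_B$ is symplectic. For the standard symplectic torus $\Tt^4$ there is such an example which is a real analytic, regular Poisson structure.
\end{thm}

Thus the criterion of \cite{BF} becomes false if one simply deletes the word ``complete'', even for germs along a compact aspherical symplectic leaf.

Our last result evaluates the obstruction for the Yang-Mills-Higgs phase spaces $E=P\times_GF$, built from a principal $G$-bundle $P\to B$ with connection and a Hamiltonian Poisson $G$-manifold $F$ with moment map $\mu$. A sufficient condition for their integrability, phrased in terms of $\Sigma(F)$, is given in \cite[Section 4]{BF}, where the problem of making it explicit is postponed. For compact fibers the answer is rigid, and can be stated without groupoids.

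\begin{thm}\label{thm:4}
Let $L$ be the coupling Dirac structure of a Yang-Mills-Higgs phase space with $B$ connected and $F$ compact. The following are equivalent:
\begin{enumerate}[(a)]
\item $L$ is integrable;
\item $F$ is integrable and the transgression is trivial;
\item $F$ is integrable and, for every homomorphism $\xi:\Ss^1\to G$ whose class lies in the image of $\pi_2(B)\to\pi_1(G)$, the function $\mu^\xi$ is locally constant on the fixed point set of $\xi$.
\end{enumerate}
\end{thm}

We do not decide whether Theorem \ref{thm:2} extends to some leaves with infinite fundamental group and $H^1(B;\Zz)=0$, nor whether (a) implies (b) for arbitrary couplings with compact fibers (see Remark \ref{rem:open}).

\tableofcontents

\section{Coupling Dirac structures and monodromy}

We fix notation and collect the facts about integrability that will be used. Lie groupoids are not required to be Hausdorff, and $I=[0,1]$.

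\subsection{Geometric data}
The following material can be found in \cite[Section 2]{BF}. Let $p:E\to B$ be a surjective submersion and $\Ver=\ker\d p$. A Dirac structure $L$ on $E$ is a \textbf{coupling} if $L\cap(\Ver\oplus\Ver^0)=0$. The almost Dirac structures with this property are those of the form
\[ L=\Graph(\pi_V)\oplus\Graph(\omega_H), \]
where $\pi_V$ is a vertical bivector field, $\Hor$ is a connection with horizontal lift $h$, and $\omega_H$ is a 2-form on $\Hor$. Such an $L$ is Dirac precisely when $\pi_V$ is Poisson and invariant under parallel transport, $\omega_H$ is covariantly closed, and
\[ [h(v),h(w)]-h([v,w])=\pi_V^\sharp\,\d_V\omega_H(h(v),h(w)). \]
Here $\d_V$ is the differential along the fibers. A coupling is Poisson if $\omega_H$ is non-degenerate.

We denote anchors by $\sharp$. The subalgebroid $\sharp^{-1}(\Ver)=\Graph(\pi_V)$ is identified with $\Ver^*$, and it restricts on $E_b$ to the cotangent algebroid of the fiber. The sections $h^*(v):=(h(v),i_{h(v)}\omega_H)$ satisfy
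\begin{equation}\label{eq:brackets}
\begin{aligned}
{}[h^*(v),\d_Vf]&=\d_V(h(v)f),\\
[h^*(v),h^*(w)]&=h^*([v,w])+\d_V\omega_H(h(v),h(w)).
\end{aligned}
\end{equation}
Since $\Hor$ is tangent to the leaves, $p$ restricts to a submersion on each leaf, and a horizontal path stays in one leaf. The connection is \textbf{complete} if horizontal lifts of paths exist for all initial conditions and all times.

\subsection{The obstructions to integrability}
Let $A\to M$ be a Lie algebroid. Its Weinstein groupoid $\G(A)$ consists of $A$-paths modulo $A$-homotopy, and is functorial in $A$. An $A$-homotopy is a Lie algebroid morphism $TI^2\to A$ which vanishes on the tangent bundles of two opposite sides. We compose both arrows and paths from right to left.

Let $S$ be the leaf through $x$, let $\g_x=\ker\sharp_x$, and let $\G(\g_x)$ be the 1-connected Lie group of $\g_x$. By \cite[Section 3.2]{CF} there is an exact sequence
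\begin{equation}\label{eq:CF}
\pi_2(S,x)\longrightarrow\G(\g_x)\longrightarrow\G(A)_x\longrightarrow\pi_1(S,x)\longrightarrow1,
\end{equation}
in which the first map has central image. For $v\in\g_x$ we write $\exp(v)\in\G(A)_x$ for the class of the constant path $v$. Fix a norm on $A$.

\begin{defn}\label{def:unob}
A point $x\in M$ is \textbf{unobstructed} if there are a neighborhood $O$ of $x$ and $\delta>0$ such that $\exp(v)\neq\one_y$ whenever $y\in O$, $v\in\g_y$ and $0<|v|<\delta$.
\end{defn}

The main theorem of \cite{CF} says that \emph{$A$ is integrable if and only if every point is unobstructed}. It is stated there for central $v$ only, which makes no difference: if $\exp(v)=\one_y$, then $e^{\ad v}=1$ by \eqref{eq:CF}, and so $\ad v=0$ when $v$ is small. In particular, subalgebroids of integrable Lie algebroids are integrable.

We also recall from \cite[Section 3.3]{CF} how to produce obstructions. Suppose that a splitting $TS\to A|_S$ of the anchor has curvature with values in the center of the isotropy. Then the integral $v\in\g_x$ of this curvature over any sphere in $S$ based at $x$ satisfies $\exp(v)=\one_x$.

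The next two lemmas are standard, and we prove them in the form needed below.

\begin{lem}\label{lem:small}
Let $A$ be integrable, let $x\in M$, and let $\mathcal K\subset\G(A)$ be a set of isotropy arrows. The following are equivalent:
\begin{enumerate}[(a)]
\item some neighborhood of $\one_x$ meets $\mathcal K$ only in units;
\item $\exp(v)\notin\mathcal K$ for all non-zero $v\in\bigcup_y\g_y$ sufficiently close to $0_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a frame $e_i$ of $A$ near $x$. For small $v=\sum v_ie_i(y)$, let $\Exp(v)$ be the image of $\one_y$ under the time-one flow of the right invariant vector field of $\sum v_ie_i$. Then $\Exp$ is a diffeomorphism between neighborhoods of $0_x$ and $\one_x$, which sends zero vectors to units and agrees with $\exp$ on each $\g_y$. It remains to check that $v\in\g_y$ if $v$ is small and $\Exp(v)$ is an isotropy arrow.

In that case the integral curve $y(t)$ of $\sharp\sum v_ie_i$ through $y$ satisfies $y(1)=y(0)$. In a chart around $x$ this vector field has Lipschitz constant $\kappa<1$. From $\dot y(t)=\int_0^1(\dot y(t)-\dot y(s))\,\d s$ we get $\max|\dot y|\leq\kappa\max|\dot y|$, so $\sharp v=0$.
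\end{proof}

A \textbf{transversal} is an embedded submanifold $Y\subset M$ transverse to the anchor. It carries the subalgebroid $A_Y=\sharp^{-1}(TY)$, which has the same isotropy Lie algebras as $A$.

\begin{lem}\label{lem:spread}
The set of unobstructed points is open and is a union of leaves. If $Y$ is a transversal, then the union of the leaves meeting $Y$ is open, and a point $x\in Y$ is unobstructed as soon as the condition in Definition \ref{def:unob} holds for $y\in O\cap Y$.
\end{lem}

\begin{proof}
Openness is clear from the definition. The flow of a compactly supported section consists of automorphisms of $A$, so it preserves the set of $v$ for which $\exp(v)$ is a unit. Compositions of such flows act transitively on each leaf, and the first claim follows.

Given $x\in Y$, choose compactly supported sections whose anchors form, at $x$, a basis of a complement to $T_xY$. Let $\phi^1,\dots,\phi^k$ be the flows of these anchors. The map $(t,y)\mapsto\phi^1_{t_1}\cdots\phi^k_{t_k}(y)$, from $\Rr^k\times Y$ to $M$, is a local diffeomorphism at $(0,x)$. Near $(0,x)$ the corresponding automorphisms of $A$ change norms by bounded factors. This proves the remaining claims.
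\end{proof}

\section{Integration of arbitrary coupling Dirac structures}

The fibers of a coupling are transversals, and this is the only property that the proof of Theorem \ref{thm:1} uses. So we fix a Lie algebroid $A\to M$ and a transversal $Y$, and we let $j:\G(A_Y)\to\G(A)$ be the morphism induced by the inclusion. Its kernel $\M_Y$ is a bundle of groups over $Y$, which, following \cite{BF}, we call the \textbf{monodromy groupoid}.

\subsection{The relative transgression}
Let $S$ be a leaf of $A$. Then $X=S\cap Y$ is a submanifold of $S$.

\begin{lem}\label{lem:lambda}
Let $D$ be a contractible manifold, $N\subset D$ a connected open set, and $u:D\to S$ a smooth map with $u(N)\subset X$. There are canonical homomorphisms
\[ \lambda_u:\pi_1(N,n)\longrightarrow\G(A_Y)_{u(n)}\qquad(n\in N), \]
with values in $\M_Y$, such that:
\begin{enumerate}[(a)]
\item $\lambda_{u\circ k}=\lambda_u\circ k_*$ for every smooth map of such pairs $k:(D',N')\to(D,N)$;
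\item if $\beta$ is a path in $N$ and $a$ is an $A_Y$-path over $u\circ\beta$, then $\lambda_u(\beta c\beta^{-1})=[a]\lambda_u(c)[a]^{-1}$;
\item if $\eta:TD\to A$ is a Lie algebroid morphism covering $u$, then $\lambda_u(c)=[\eta(\dot c)]$ for every loop $c$ in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The pullback $A_u=\{(v,a)\in TD\times A:\d u(v)=\sharp a\}$ is a transitive Lie algebroid over $D$, with isotropy $\g_{u(n)}$ at $n$. The projection $A_u\to A$ is a morphism, and it sends $A_u|_N$ into $A_Y$. Consider
\[ \G(\g_{u(n)})\longrightarrow\G(A_u|_N)_n\longrightarrow\G(A_u)_n . \]
Since $D$ is contractible, \eqref{eq:CF} shows that the composition is an isomorphism. Hence the kernel $K_n$ of the second map is a complement to the image of the first. By \eqref{eq:CF} for $A_u|_N$, taking base paths gives an isomorphism $K_n\to\pi_1(N,n)$. We define $\lambda_u$ to be its inverse, followed by $\G(A_u|_N)\to\G(A_Y)$. Elements of $K_n$ become trivial in $\G(A_u)$, hence in $\G(A)$, so $\lambda_u$ has values in $\M_Y$.

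Property (a) holds because the morphism $A_{u\circ k}\to A_u$ respects these kernels. For (b), observe that $(\dot\beta,a)$ is an $A_u|_N$-path, and that conjugation by its class maps $K_{\beta(0)}$ to $K_{\beta(1)}$. For (c), the morphism $(\mathrm{id},\eta):TD\to A_u$ takes a contraction of $c$ in $D$ to an $A_u$-homotopy. So the class of $(\dot c,\eta(\dot c))$ is the element of $K_n$ lying over $c$.
\end{proof}

By a \textbf{disk} in $(S,X)$ we mean a map $(I^2,\partial I^2)\to(S,X)$, based at the image of the corner $(0,0)$. The product in $\pi_2(S,X,x)$ is ordered so that the boundary map to $\pi_1(X,x)$ is a homomorphism.

\begin{thm}\label{thm:exact}
For each $x\in X$ there is a homomorphism $\partial$ making the sequence
\[ \pi_2(S,X,x)\xrightarrow{\ \partial\ }\G(A_Y)_x\xrightarrow{\ j\ }\G(A)_x\longrightarrow\pi_1(S,X,x) \]
exact. It has the following properties:
\begin{enumerate}[(a)]
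\item if a morphism $\eta:TI^2\to A$ covers a disk $u$, then $\partial[u]$ is the class of the $A_Y$-path obtained by restricting $\eta$ to the boundary of $I^2$;
\item if $u_s$ is a homotopy of disks in $(S,X)$, whose base points follow the base path of an $A_Y$-path $a$, then $\partial[u_1]=[a]\,\partial[u_0]\,[a]^{-1}$;
\item $\partial$ is natural with respect to inclusions of open subsets of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N=\{z\in\Rr^2:|z|>1\}$, fix $n\in N$, and let $c$ be the positive generator of $\pi_1(N,n)$. Choose a smooth map $r:\Rr^2\to I^2$ which sends $N$ to $\partial I^2$, $n$ to $(0,0)$ and $c$ to the boundary loop. Composition with $r$, together with smooth approximation, identifies $\pi_2(S,X,x)$ with the set of smooth homotopy classes of smooth maps $u:(\Rr^2,N,n)\to(S,X,x)$. Define
\[ \partial[u]:=\lambda_u(c). \]

Apply Lemma \ref{lem:lambda}(a),(b) to a homotopy, viewed as a map on the pair $(\Rr^2\times\Rr,N\times\Rr)$. This gives (b) and, taking $a=0$, shows that $\partial$ is well defined. Property (a) follows from Lemma \ref{lem:lambda}(c) applied to $\eta\circ\d r$, and (c) is clear from the construction.

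Given two classes, represent them by maps which equal $x$ on opposite half-planes. After translating, these maps glue to a representative of the product. It sends the complement $N'$ of two disjoint closed disks into $X$. In $\pi_1(N')$ a large circle is the product of the circles around the two disks. By Lemma \ref{lem:lambda}(a), $\partial$ is a homomorphism.

We know that $j\circ\partial$ is trivial. Conversely, suppose an $A_Y$-path $a$ is $A$-homotopic to the zero path. The homotopy is a morphism $TI^2\to A$ which restricts to $a$ on one side and to zero on the other three. It covers a disk in $(S,X)$, so $[a]$ lies in the image of $\partial$ by (a).

The last map of the sequence takes an arrow to its base loop, and it is trivial on the image of $j$. If $g\in\G(A)_x$ has trivial image, its base loop is homotopic in $S$ to a loop in $X$. Lift that loop to an $A_Y$-path $a$. By \eqref{eq:CF}, $g\cdot j[a]^{-1}$ comes from $\G(\g_x)$, and therefore from $\G(A_Y)_x$.
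\end{proof}

When $X$ has dimension zero, $\G(A_Y)_x=\G(\g_x)$ and we get back \eqref{eq:CF}. So $\partial$ is a relative version of the monodromy map of \cite{CF}.

\subsection{The integrability criterion}

\begin{defn}
Assume that $A_Y$ is integrable. We say that $\M_Y$ is \textbf{embedded} if some neighborhood of the units of $\G(A_Y)$ meets $\M_Y$ only in units.
\end{defn}

\begin{thm}\label{thm:transversal}
Let $U$ be the union of the leaves of $A$ which meet the transversal $Y$. Then $A|_U$ is integrable if and only if $A_Y$ is integrable and $\M_Y$ is embedded.
\end{thm}

\begin{proof}
If $A|_U$ is integrable then so is its subalgebroid $A_Y$, so we may assume throughout that $A_Y$ is integrable. For $y\in Y$ and $v\in\g_y$, the exponential of $v$ in $\G(A)$ is a unit exactly when its exponential in $\G(A_Y)$ lies in $\M_Y$. By Lemma \ref{lem:small}, $\M_Y$ is therefore embedded if and only if the condition in Definition \ref{def:unob} holds along $Y$, near each point of $Y$. By Lemma \ref{lem:spread}, this is equivalent to all points of $U$ being unobstructed.
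\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Each fiber $Y=E_b$ is a transversal for $L$, with $L_Y=T^*E_b$. Theorem \ref{thm:exact} provides $\partial$ and identifies its image. Integrability can be checked on a cover of $E$ by open unions of leaves, so the criterion follows from Theorem \ref{thm:transversal}.
\end{proof}

\begin{rem}
Our use of the word ``embedded'' agrees with the usual one. The groups of $\M_Y$ are countable by Theorem \ref{thm:exact}. So if $\M_Y$ is an embedded Lie subgroupoid, it has the dimension of $Y$ and the units are open in it. Conversely, if the units are open in $\M_Y$, then $A|_U$ is integrable. In that case $\M_Y$ is the preimage of the units under the local diffeomorphism $j:\G(A_Y)\to\G(A)|_Y$.

Also, when a coupling $L$ is integrable, so is $\Ver^*$, and Lemma \ref{lem:small} shows that $\bigcup_{x\in E}\M_x$ is embedded in $\G(\Ver^*)$. Hence Theorem \ref{thm:1} may equally be stated for all the fibers at once, as is done in \cite{BF}.
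\end{rem}

\subsection{The transgression in terms of the geometric data}
We return to a coupling $L$ on $p:E\to B$. Let $\gamma:(I^2,\partial I^2)\to(B,b)$ be a smooth sphere, and let $\phi^\eps_t$ be the parallel transport along $\gamma(\cdot,\eps)$ from time $0$ to time $t$. The points $x\in E_b$ for which $\phi^\eps_t(x)$ exists for all $(t,\eps)\in I^2$ form an open set $F_\gamma$. For $x\in F_\gamma$,
\[ \tilde\gamma_x(t,\eps):=\phi^\eps_t(x) \]
is a disk in $(S,S_b)$ which equals $x$ on three sides. We set $\sigma_\gamma(x):=\partial[\tilde\gamma_x]$.

\begin{prop}\label{prop:formula}
The element $\sigma_\gamma(x)$ is represented by the cotangent path $\eps\mapsto(\d_VK_\eps)_{\phi_1^\eps(x)}$, where
\[ K_\eps\circ\phi^\eps_1=-\int_0^1(\phi^\eps_t)^*\,\omega_H\bigl(h(\partial_t\gamma),h(\partial_\eps\gamma)\bigr)\,\d t . \]
\end{prop}

\begin{proof}
Pull the coupling back to $I^2$ along $\gamma$. On the open set swept out by transporting $F_\gamma$, let $K$ be the solution of
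\[ h(\partial_t)K=-\omega_H(h(\partial_t),h(\partial_\eps)),\qquad K|_{t=0}=0. \]
By \eqref{eq:brackets} the sections $\alpha=h^*(\partial_t)$ and $\beta=h^*(\partial_\eps)+\d_VK$ commute. The vector field $\sharp\alpha$ is tangent to the graph of $\tilde\gamma_x$. The vector field $\sharp\beta$ is tangent to it at $t=0$, hence everywhere. Thus $\alpha\,\d t+\beta\,\d\eps$, restricted to this graph, defines a morphism $TI^2\to L$ covering $\tilde\gamma_x$. It restricts to $\d_VK$ on the side $t=1$ and to zero on the other sides. Now use Theorem \ref{thm:exact}(a).
\end{proof}

Up to orientation conventions, this is the formula of \cite[Section 5]{BF}.

\begin{ex}[Complete connections]\label{ex:complete}
Let $B$ be connected and the connection complete. Then every leaf is a fiber bundle over $B$. Hence $p_*:\pi_2(S,S_b,x)\to\pi_2(B,b)$ is an isomorphism, with inverse $[\gamma]\mapsto[\tilde\gamma_x]$, and a single fiber meets all the leaves. In this case Theorem \ref{thm:1} is \cite[Theorem 1.3]{BF}.
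\end{ex}

\section{Integration around a presymplectic leaf}

A Dirac structure restricts to a coupling on any small enough tubular neighborhood of an embedded leaf \cite{Vor,BF}. In this section, then, $L$ is a coupling on $p:E\to B$, and $B$ is identified with a section of $p$ which is a leaf. In particular this section is horizontal. We fix $b\in B$ and write $F=E_b$.

\subsection{Leaves with finite fundamental group}
A disk lying very close to $B$ may project to an arbitrarily large sphere, and a homotopy of that sphere need not lift. The following lemma avoids this difficulty by using only homotopies whose tracks belong to families fixed in advance.

\begin{lem}\label{lem:control}
Assume that $B$ is simply connected and that $\gamma_1,\dots,\gamma_r$ generate $\pi_2(B,b)$. There is an open neighborhood $E'$ of $B$, with $E'_b\subset\bigcap_iF_{\gamma_i}$, which has the following property. If $S$ is a leaf of $L$ and $u$ is a disk in $(S,S_b)$, based at $x$ and contained in $E'$, then $[u]$ belongs to the subgroup of $\pi_2(S,S_b,x)$ generated by $[\tilde\gamma_{1,x}],\dots,[\tilde\gamma_{r,x}]$.
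\end{lem}

\begin{proof}
\emph{Step 1: a homotopy of the 2-skeleton.} Choose a smooth, locally finite triangulation of $B$ with $b$ as a vertex, and let $B^{(2)}$ be its 2-skeleton. Since $B$ is simply connected, the inclusion of $B^{(2)}$ is homotopic, relative to $b$, to a map sending the 1-skeleton to $b$. Each 2-simplex then defines an element of $\pi_2(B,b)$, which is a product of the classes $[\gamma_i]^{\pm1}$. We obtain a homotopy $k:B^{(2)}\times I\to B$, relative to $b$, from the inclusion to a map $g$ of the following kind. The interior of each 2-simplex contains finitely many disjoint affine copies of $I^2$, on each of which $g$ is one of the $\gamma_i$, and $g=b$ elsewhere. After smoothing in the time variable, we may assume that $\partial_tk$ exists and is continuous.

\smallskip
\emph{Step 2: the neighborhood.} Let $Z$ be a locally compact Hausdorff space and $c:Z\times I\to B$ a family of paths, with $c$ and $\partial_tc$ continuous and $c(\cdot,0)$ proper. Given an open neighborhood $O$ of $B$, let $O^c$ be the set of $e\in E$ such that, for every $z$ with $c(z,0)=p(e)$, the horizontal lift of $c(z,\cdot)$ starting at $e$ exists and ends in $O$. The pairs $(z,e)$ for which this fails form a closed subset of $Z\times_BE$, and the projection $Z\times_BE\to E$ is proper. Hence $O^c$ is open. It contains $B$ because $B$ is horizontal.

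We use three such families:
\begin{itemize}
\item $c_2$ consists of the paths $\gamma_i(\cdot,\eps)|_{[t,1]}$, affinely reparametrized by $I$, for $i=1,\dots,r$ and $(t,\eps)\in I^2$;
\item $c_1$ is the homotopy $k$;
\item $c_0$ consists of the straight segments in the closed simplices $\Delta$ of $B$, with parameter space $\bigsqcup\Delta\times\Delta$.
\end{itemize}
Set $O_2=E^{c_2}$, $O_1=O_2^{c_1}$ and $E'=O_1^{c_0}$, and let $F_1=O_2\cap F$. Then $E'_b\subset F_1\subset\bigcap_iF_{\gamma_i}$.

\smallskip
\emph{Step 3: deforming the disk.} Let $u$ be as in the statement. For a fine enough triangulation of $I^2$, the map $p\circ u$ has a simplicial approximation $f:I^2\to B^{(2)}$. The point $f(z)$ lies in the smallest closed simplex containing $p(u(z))$, so $f=b$ on $\partial I^2$. Starting at $u(z)$, lift horizontally the segment from $p(u(z))$ to $f(z)$, and then the path $k(f(z),\cdot)$. By Step 2 these lifts exist. They define a homotopy in $S$, relative to $\partial I^2$, from $u$ to a disk $v$ with
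\[ v(I^2)\subset O_2,\qquad p\circ v=g\circ f. \]
Since $f$ is simplicial, there are disjoint affine copies $Q_1,\dots,Q_m$ of $I^2$ in the interior of $I^2$, on each of which $p\circ v$ is one of the $\gamma_i$, and $v$ maps the complement of their interiors into $S\cap F_1$. By the homotopy addition theorem, $[v]$ is a product of the classes $[v|_{Q_l}]^{\pm1}$, transported to $x$ along paths in $S\cap F_1$.

\smallskip
\emph{Step 4: the factors.} Identify $Q_l$ with $I^2$, so that $p\circ v=\gamma_i$ on it, and put $y=v(0,0)$. For $s\in I$, let $v_s(t,\eps)$ be the parallel transport of $v(st,\eps)$ along $\gamma_i(\cdot,\eps)$ from time $st$ to time $t$. It exists because $v$ has values in $O_2$. This is a homotopy of disks in $(S,S_b)$, based at $y$, between $v_1=v|_{Q_l}$ and $v_0(t,\eps)=\phi_t^\eps(v(0,\eps))$. Since $v(0,\eps)\in F_1$, the disks $\phi_t^\eps(v(0,s\eps))$ are defined, and they join $v_0$ to $\tilde\gamma_{i,y}$.

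Finally, if $y(s)$ is a path in $S\cap F_1$ from $y$ to $x$, the disks $\tilde\gamma_{i,y(s)}$ show that transport along this path takes $[\tilde\gamma_{i,y}]$ to $[\tilde\gamma_{i,x}]$. Hence $[u]=[v]$ is a product of the classes $[\tilde\gamma_{i,x}]^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $B$ has an integrable neighborhood, we may take $E$ to be integrable. Since $\Lambda_x\subset\M_x$, conditions (i) and (ii) follow from Theorem \ref{thm:1}.

Conversely, suppose that (i) and (ii) hold for an open neighborhood $F'\subset F$ of $b$. Removing the closed set $F\setminus F'$ from $E$, we may assume that $F'=F$.

Assume first that $B$ is simply connected, and let $E'$ be given by Lemma \ref{lem:control}. Let $x\in E'_b$ and $v\in\g_x$ be such that $\exp(v)=\one_x$ in $\G(L|_{E'})$. By Theorem \ref{thm:exact} for $L|_{E'}$, the exponential of $v$ in $\Sigma(E'_b)$ is the transgression of a disk $u$ contained in $E'$. By Theorem \ref{thm:exact}(c) and Lemma \ref{lem:control}, in $\Sigma(F)$ we have
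\[ \exp(v)=\partial[u]\in\Lambda_x . \]
Condition (ii) and Lemma \ref{lem:small} now give $v=0$, provided $v$ is close to $0_b$. By Lemma \ref{lem:spread}, the unobstructed points of $L|_{E'}$ form an open union of leaves containing $b$. This set is an integrable neighborhood of $B$.

In general, pull $L$ back to $\widetilde E=\widetilde B\times_BE$, where $\widetilde B$ is the universal cover of $B$. The spheres $\gamma_i$ lift to generators of $\pi_2(\widetilde B)$, and neither $F$ nor the $\sigma_{\gamma_i}$ change. So $\widetilde B$ has an integrable neighborhood. As $\widetilde E\to E$ is a finite covering, this neighborhood contains the full preimage of an open neighborhood $E''$ of $B$. Algebroid homotopies lift to coverings, so every point of $E''$ is unobstructed for $L|_{E''}$.
\end{proof}

\subsection{Leaves without integrable neighborhoods}
In the examples below, the leaves near $B$ contain exterior regions of $\Rr^3$ carrying a magnetic monopole, with $B$ lying at infinity. Large spheres around the monopole come arbitrarily close to $B$. Their areas produce a classical obstruction to the integrability of regular structures \cite{AH,CF2}, although they project to contractible spheres in $B$.

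Let $F\subset\Rr^5$ be the open unit ball, with coordinates $(w_1,w_2,w_3,\rho,z)$. For $i=1,2,3$ set
\[ V_i=|w|^2\partial_{w_i}-2w_i\sum_{k=1}^3w_k\partial_{w_k}-w_i\rho\,\partial_\rho,\qquad m_i=z\rho w_i . \]
Note that $1+m_3>0$ on $F$. On the dense open set $\{w\neq0\}$ we use the coordinates $(q,y,z)$ defined by $w=q/|q|^2$ and $\rho=y/|q|$. Differentiating these relations gives
\[ V_i=\partial_{q_i},\qquad m_i=yz\,q_i/|q|^3 . \]
The monopole form
\[ \nu=|q|^{-3}\bigl(q_1\,\d q_2\wedge\d q_3+q_2\,\d q_3\wedge\d q_1+q_3\,\d q_1\wedge\d q_2\bigr) \]
is closed, and has integral $4\pi$ over every sphere $|q|=R$.

\begin{prop}\label{prop:circle}
On $\Ss^1\times F\to\Ss^1$, the geometric data
\[ \pi_V=\frac{V_2\wedge V_1}{1+m_3},\qquad h(\partial_\theta)=\partial_\theta+V_3+\frac{m_1V_1+m_2V_2}{1+m_3},\qquad\omega_H=0 \]
define a coupling Dirac structure $L_0$ with integrable fibers. The circle $\Ss^1\times\{0\}$ is a leaf of $L_0$ which has no integrable neighborhood.
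\end{prop}

\begin{proof}
On $\{w\neq0\}$ use the coordinates $(\tau,q,y,z)$, where $\tau=\theta-q_3\in\Rr/\Zz$. The level sets of $(\tau,y,z)$ form a foliation $\F$, and in these coordinates the vector fields $\partial_{q_i}$ spanning $T\F$ are $V_1$, $V_2$ and $\partial_\theta+V_3$. The 2-form
\begin{align*}
\Omega&=\d q_1\wedge\d q_2+yz\,\nu\\
&=m_1\,\d q_2\wedge\d q_3+m_2\,\d q_3\wedge\d q_1+(1+m_3)\,\d q_1\wedge\d q_2
\end{align*}
is closed along $\F$. Its kernel in $T\F$ is spanned by $h(\partial_\theta)$, and its restriction to the span of $V_1,V_2$ is inverse to $\pi_V$. Therefore, on $\{w\neq0\}$,
\[ L_0=\{(v,\alpha):v\in T\F,\ \alpha|_{T\F}=i_v\Omega|_{T\F}\}, \]
which is a Dirac structure. By density, $L_0$ is Dirac everywhere.

The symplectic leaves of a fiber are points or open subsets of planes. They have trivial $\pi_2$, so the fibers are integrable by \eqref{eq:CF} and the theorem of \cite{CF}. The $V_i$ vanish at the origin, so $\Ss^1\times\{0\}$ is a leaf.

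On $\{w\neq0\}$ the isotropy of $L_0$ is the conormal bundle of $\F$. It is abelian and has the parallel frame $\d\tau,\d y,\d z$. The curvature of the splitting $v\mapsto(v,i_v\Omega)$ is, up to sign,
\[ (v,v')\longmapsto i_{v'}i_v\,\d\Omega=\nu(v,v')\,\d(yz). \]
Let $E'$ be any open neighborhood of $\Ss^1\times\{0\}$. Fix $R$ so large that the compact set $\{|q|=R,\ y=z=0\}$ lies in $E'$. For small $s>0$, the sphere $\{\tau=0,\ |q|=R,\ y=z=s\}$ lies in a leaf of $L_0|_{E'}$. Integrating the curvature over it, we find that at each of its points the non-zero vector
\[ 4\pi s\,(\d y+\d z) \]
exponentiates to a unit of $\G(L_0|_{E'})$. Letting $s\to0$ with $q$ fixed, we obtain a point of $E'$ which is not unobstructed. Hence $L_0|_{E'}$ is not integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
A non-zero class in $H^1(B;\Zz)$ is dual to a properly embedded cooriented hypersurface, which must have a non-separating component. Choose an embedded circle $\ell:\Ss^1\to B$ crossing this component exactly once, positively. The Pontryagin-Thom map $f:B\to\Ss^1$ of the component has degree one on $\ell$, so after a homotopy of $f$ we have $f\circ\ell=\mathrm{id}$.

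On $B\times F$ take the bivector field $\pi_V$ of Proposition \ref{prop:circle}, the pullback by $f$ of its connection, and $\omega_H=p^*\omega_B$. The connection is flat and preserves $\pi_V$, while $\omega_H$ is closed and constant along the fibers. So these data define a coupling $L$. It has $(B\times\{0\},\omega_B)$ as a leaf, and it is Poisson if $\omega_B$ is symplectic. Property (i) was proved above. Property (ii) holds because the functions $K_\eps$ of Proposition \ref{prop:formula} are constant. For (iii), note that $Y=\ell(\Ss^1)\times F$ is a transversal with $L_Y\simeq L_0$. An integrable neighborhood of $B\times\{0\}$ would intersect $Y$ in an integrable neighborhood of $\Ss^1\times\{0\}$, which is impossible.

For the last assertion, consider on $\Tt^4\times F$ the data $\pi_V=0$, $h(\partial_{\theta_i})=\partial_{\theta_i}+V_i$ with $V_4=0$, and
\[ \omega_H=(1+m_3)\,\d\theta_1\wedge\d\theta_2+\d\theta_3\wedge\d\theta_4+m_1\,\d\theta_2\wedge\d\theta_3+m_2\,\d\theta_3\wedge\d\theta_1 . \]
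On $\{w\neq0\}$ the horizontal distribution is tangent to the level sets of $y$, $z$ and $\theta_i-q_i$ $(i=1,2,3)$. On these level sets $\omega_H$ is the closed form $\d q_1\wedge\d q_2+\d q_3\wedge\d\theta_4+yz\,\nu$. By density the data define a coupling. The Pfaffian of $\omega_H$ is $1+m_3>0$, so this coupling is a real analytic Poisson structure of constant rank $4$, with the standard torus $\Tt^4\times\{0\}$ as a leaf. Property (i) is clear, and the argument of Proposition \ref{prop:circle} gives (iii). Since $\pi_2(\Tt^4)=0$, any sphere $\gamma$ can be contracted, and the contraction lifts horizontally near the zero section, so $\sigma_\gamma$ is trivial as a germ. This is the sense in which (ii) holds for this second example, and it is the sense relevant to Theorem \ref{thm:2}.
\end{proof}

\section{Integration of Yang-Mills-Higgs phase spaces with compact fiber}

Let $P\to B$ be a principal $G$-bundle over a connected base, with connection form $\theta$. Let $(F,\pi_F)$ be a Poisson $G$-manifold with equivariant moment map $\mu:F\to\g^*$, so that $\xi_F=\pi_F^\sharp\d\mu^\xi$. We put $\Ss^1=\Rr/\Zz$, and use the same letter for a homomorphism $\xi:\Ss^1\to G$ and for its generator.

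\subsection{The transgression of a phase space}
Let $\chi:P\times F\to E=P\times_GF$ be the quotient map. Up to the sign convention for $\mu$, the coupling $L$ on $E$ of \cite{Wa,BF} is characterized by
\[ \chi^*L=\bigl\{(V,\ \alpha-i_V\d\langle\mu,\theta\rangle):\ V=(v,\pi_F^\sharp\alpha),\ v\in TP,\ \alpha\in T^*F\bigr\}. \]
Its connection is induced by $\theta$, so it is complete. We fix $u_0\in P_b$, and use it to identify $E_b$ with $F$.

Gauge transformations are isomorphisms of Lie algebroids. Hence $\chi^*L\simeq TP\times T^*F$, and we obtain a morphism
\[ \Psi:TP\times T^*F\longrightarrow L \]
covering $\chi$. For $V=(\xi_P,-\xi_F)$, invariance of $\langle\mu,\theta\rangle$ gives $i_V\d\langle\mu,\theta\rangle=-\d\mu^\xi$. It follows that
\begin{equation}\label{eq:Psi}
\Psi(\xi_P,0)=\Psi(0,\d\mu^\xi).
\end{equation}

Every class in $\pi_1(G)$ is represented by a homomorphism $\xi:\Ss^1\to G$, with values in a maximal torus of a maximal compact subgroup of the identity component. For $x\in F$, let $\sigma_\xi(x)\in\Sigma(F)_x$ be the class of the cotangent path $t\mapsto(\d\mu^\xi)_{\xi(t)x}$. This is the $G$-monodromy of \cite{BF2}.

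\begin{lem}\label{lem:YMH}
The group $\M_x$ consists of the elements $\sigma_\xi(x)$, where the class of $\xi$ lies in the image of $\pi_2(B)\to\pi_1(G)$. For each such $\xi$, the set $\{x\in F:\sigma_\xi(x)=\one_x\}$ is a union of symplectic leaves.
\end{lem}

\begin{proof}
Suppose $c\in\pi_2(B,b)$ is mapped to $[\xi]$. Then $c$ is the projection of a smooth map $w:I^2\to P$ whose boundary loop is a reparametrization of $t\mapsto u_0\xi(t)$. The morphism $\Psi\circ(\d w,0_x):TI^2\to L$ covers the disk $\chi(w,x)$, which projects to $c$. By \eqref{eq:Psi} and the invariance of $\mu^\xi$ under $\xi$, its restriction to the boundary represents $\sigma_\xi(x)$. The first claim now follows from Theorem \ref{thm:exact}(a) and Example \ref{ex:complete}. The second follows from Theorem \ref{thm:exact}(b), applied to the disks $\chi(w,x)$ as $x$ moves in a symplectic leaf.
\end{proof}

\subsection{Fixed points and integrability}

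\begin{proof}[Proof of Theorem \ref{thm:4}]
By Theorem \ref{thm:1}, (b) implies (a), and (a) implies that $F$ is integrable. We show that (a)$\Rightarrow$(c)$\Rightarrow$(b).

Fix $\xi$ as in (c), write $H=\mu^\xi$, and let $C$ be a component of the fixed point set of $\xi$. It is a compact submanifold. For $x\in C$ we have $T_xF=T_xC\oplus N_x$, where $N_x$ is the image of the linearization of $\xi_F$ at $x$. The invariant covector $\d_xH$ vanishes on $N_x$. So $\d_xH=0$ if and only if $x$ is a critical point of $H|_C$. Moreover,
\[ \d_xH\in\g_x,\qquad\sigma_\xi(x)=\exp(\d_xH)\qquad(x\in C). \]

Assume (a). The set $\{x\in C:\d_xH=0\}$ is closed, and it is non-empty because $C$ is compact. By Lemma \ref{lem:YMH}, $\exp(\d_xH)$ is a unit of $\G(L)$ for every $x\in C$. Since all points of $E$ are unobstructed, the set is also open in $C$. Hence $H$ is constant on $C$, which proves (c).

Assume (c). Then $\d_xH=0$ at every fixed point $x$, so $\sigma_\xi(x)=\one_x$ there. Also, the linearization of $\xi_F=\pi_F^\sharp\d H$ at $x$ is the composition of the Hessian of $H$ with $\pi_F^\sharp$. Therefore $N_x$ is tangent to the symplectic leaf, and each component $C$ is a transversal in $F$. By Lemma \ref{lem:spread}, the union $W$ of the leaves containing a fixed point is open.

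We claim that $W=F$. Otherwise $H$ attains a minimum on the compact set $F\setminus W$, say at $x$. This set is a union of leaves, so $\d_xH$ vanishes on the leaf through $x$. Then $\xi_F(x)=0$ and $x\in W$, a contradiction. Thus every leaf contains a point where $\sigma_\xi$ is a unit. By Lemma \ref{lem:YMH}, $\sigma_\xi$ is a unit everywhere, and (b) follows.
\end{proof}

\begin{ex}
Let $P\to\Ss^2$ be the Hopf bundle and $F=\Ss^2\times\Ss^1$, with the product of the standard symplectic structure and the zero Poisson structure. Let $\Ss^1$ act by rotating the sphere, with Hamiltonian $H_0$. For every $f\in C^\infty(\Ss^1)$, the function $H_0+f$ is a moment map. By Theorem \ref{thm:4}, the phase space is integrable if and only if $f$ is constant.

Compactness is essential. Take the same bundle, the fiber $F=\Rr$ with the trivial action, and $\mu(x)=x$. Then $\M=\Zz\,\d x\subset T^*\Rr$ is embedded and non-trivial, so (a) holds while (b) and (c) fail.
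\end{ex}

\begin{rem}\label{rem:open}
It is natural to ask whether every integrable coupling with compact fibers has trivial transgression. For symplectic fibers this is true, as noted in \cite[Section 5]{BF}, because orbits of Hamiltonian loops on a closed symplectic manifold are contractible, a fact proved with holomorphic curves (see \cite{LMP}). The proof above allows arbitrary compact Poisson fibers, but it needs the loops to be represented by circle actions. We leave the general case open.
\end{rem}

\end{document}
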